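\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\C}{\mathcal C}

\title{Ideals in the algebra of regular operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the Banach algebra $L^r(X)$ of regular operators has at least $2^{\cc}$ closed ideals for every infinite dimensional superreflexive Banach lattice $X$. When $X$ is reflexive and not purely atomic, there are $2^{\cc}$ closed ideals that are also order ideals. We also determine the number of closed order and algebra ideals for $X=(\sum \ell_p^n)_q$, $p\ne q$. It is $2^{\cc}$; the previous lower bound, due to Blanco, was five.
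\end{abstract}

\section{Introduction}

The Banach algebra naturally attached to a Banach lattice $X$ is the algebra $L^r(X)$ of regular operators, that is, of differences of positive operators. If $X$ is Dedekind complete, $L^r(X)$ is itself a Banach lattice under the norm $\|T\|_r=\|\,|T|\,\|$. There are therefore two kinds of ideals to count. By an \emph{ideal} we mean a two-sided algebra ideal. An ideal is \emph{solid} if it is also an order ideal.

For the algebra $L(X)$ of all bounded operators, the count is known for many classical spaces. The compact operators form the only non trivial closed ideal on $\ell_p$, $1\le p<\infty$, and on $c_0$ \cite{calkin,gmf}. On the other hand, there are $2^{\cc}$ closed ideals on $L_p$, $1<p\ne2<\infty$ \cite{js}, and on $\ell_p\oplus\ell_q$, $1<p<q<\infty$ \cite{fsz}. Every operator on $c_0$, $\ell_1$ or $L_1$ is regular. So $L^r(c_0)$ and $L^r(\ell_1)$ have one non trivial closed ideal, while $L^r(L_1)$ has at least a continuum \cite{jps}.

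Much less is known when the two algebras differ. Arendt and Sourour \cite{as} proved that $L^r(\ell_2)$ has exactly one non trivial closed solid ideal, consisting of the operators with compact modulus. The compact regular operators form another closed ideal, because Krengel \cite{krengel} built a compact regular operator on $\ell_2$ whose modulus is not compact. Blanco \cite{blanco} studied the closed solid ideals for $X=(\sum\ell_p^n)_q$, $p\neq q$. He showed that there is a unique maximal one. He also showed that there are at least five when $1<p<\infty$ and the sum is an $\ell_1$-sum or a $c_0$-sum. This leaves open the size of the lattice of these ideals. As far as we know, it was not even known whether the lattice is finite.

We settle this for all $p\ne q$: there are exactly $2^{\cc}$ closed solid ideals (Corollary \ref{blanco}). This is a special case of Theorem \ref{sums}, which gives $2^{\cc}$ closed solid ideals on $\ell_q(E)$ unless the convexity and concavity indices of the lattice $E$ both equal $q$, or $E$ is finite dimensional.

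Two further results require no special structure of $X$. In Section \ref{nonatomic} we show that every reflexive Banach lattice that is not purely atomic has at least $2^{\cc}$ closed solid ideals, all consisting of compact operators. In Section \ref{atomic} we show that every infinite dimensional superreflexive Banach lattice has at least $2^{\cc}$ closed ideals. Thus Calkin's theorem fails for regular operators, by the largest possible margin, on every separable infinite dimensional uniformly convex lattice, including $\ell_2$.

The common mechanism is the gap between the operator norm and the regular norm. We glue together finite rank blocks. Each block is very close in operator norm to zero or to a rank one operator, and this is all that a test of much smaller dimension can detect. A test adapted to the block, however, detects the pattern of its entries. Lacunary blocks indexed by almost disjoint sets were used to produce $2^{\cc}$ ideals by Johnson and Schechtman \cite{js}, and the formulation with test functionals is that of Freeman, Schlumprecht and Zs\'ak \cite{fsz}. The sign patterns in Section \ref{atomic} go back to Krengel's example. The operators in Section \ref{nonatomic} are relatives of Fremlin's positive compact operator \cite{fremlin}.

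We do not know whether superreflexivity can be weakened to reflexivity in Theorem \ref{super}. Some exception is needed in Theorem \ref{sums}, by the theorem of Arendt and Sourour, but we do not determine which lattices are really exceptional.

All lattices are real and Dedekind complete. We use \cite{lt} for their basic theory. The symbol $\|T\|$ denotes the operator norm, and ``closed'' refers to $\|\cdot\|_r$. For $f\in X$ and $g\in X^*$, $f\otimes g$ is the operator $x\mapsto\langle g,x\rangle f$. The exponent conjugate to $p$ is $p'$. If $X$ is separable, then $L^r(X)$ has cardinality at most $\cc$, so all our lower bounds are then exact.

\section{A Counting Lemma}

Fix a family $\C$ of $\cc$ infinite subsets of $\N$, any two of which have finite intersection. Call a family $(T_M)_{M\in\C}$ in $L^r(X)$ \emph{independent} if no member belongs to the closed ideal generated by the others. Call it \emph{solidly independent} if no member belongs to the closed solid ideal generated by the others. Different subfamilies then generate different closed ideals, respectively closed solid ideals, so there are at least $2^{\cc}$ of them.

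The closed solid ideal generated by positive operators $T_M$ is the closure of the set of all $S$ such that
\begin{equation}\label{dom}
|S|\le\sum_{j=1}^k A_jT_{M_j}B_j\qquad\text{for some } k \text{ and some } A_j,B_j\ge0 .
\end{equation}

Both kinds of independence pass from a band $Y$ to the whole of $X$, when operators on $Y$ are extended by zero on the complementary band. Indeed, if $P$ is the band projection, then $S\mapsto PS_{|Y}$ is a positive contraction, and it maps $ATB$ to $(PA_{|Y})T(PB_{|Y})$ for $T\in L^r(Y)$.

\begin{lemma}\label{count}
Let $(T_M)_{M\in\C}\subset L^r(X)$, let $(\phi_n)$ be a bounded sequence in $L^r(X)^*$, and let $c>0$. Suppose that for every $M\in\C$,
\begin{enumerate}
\item $\phi_n(T_M)\ge c$ for $n\in M$, and
\item $\phi_n(AT_MB)\to0$ as $n\to\infty$ outside $M$, for all positive $A$ and $B$.
\end{enumerate}
Then $(T_M)$ is independent. If all $T_M$ and $\phi_n$ are positive, it is solidly independent.
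\end{lemma}

\begin{proof}
Fix $N\in\C$. The operators $S$ for which $\phi_n(S)\to0$ along $N$ form a closed subspace that does not contain $T_N$. It contains $AT_MB$ for $M\ne N$ and all regular $A,B$, because $N\cap M$ is finite. In the positive case $|\phi_n(S)|\le\phi_n(|S|)$, so it also contains every $S$ satisfying \eqref{dom} with all $M_j\ne N$.
\end{proof}

\section{Solid Ideals on Non Atomic Lattices}\label{nonatomic}

\begin{theorem}\label{diffuse}
Let $X$ be a reflexive Banach lattice that is not purely atomic. Then $L^r(X)$ has at least $2^{\cc}$ closed solid ideals consisting of compact operators.
\end{theorem}

\begin{proof}
We construct a solidly independent family of positive compact operators. The ideals they generate consist of compact operators, since on a reflexive lattice a positive operator dominated by a compact one is compact \cite{df}.

Passing to a band, we may assume that $X$ has a weak unit and no atoms. By \cite[Theorem 1.b.14]{lt}, $X$ is then a function space over an atomless probability space $(\Omega,\mu)$, with $\|f\|_1\le\|f\|\le2\|f\|_\infty$, and $X^*$ is its K\"othe dual. In particular, $\frac12\|g\|_1\le\|g\|_{X^*}\le\|g\|_\infty$. The unit balls of $X$ and $X^*$ are weakly compact in $L_1$, hence uniformly integrable.

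For a bounded kernel $K$ put $T[K]f(s)=\int K(s,t)f(t)\,d\mu(t)$. We first observe that for all $C,\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{ui}
|K|\le C\ \text{ and }\ \|T[K]\|_{L_2\to L_2}\le\delta\quad\Longrightarrow\quad\|T[K]\|_{X\to X}\le\varepsilon .
\end{equation}
Indeed, given $\eta>0$ there is $\Lambda$ such that truncation at height $\Lambda$ changes every $f\in B_X$ and $g\in B_{X^*}$ by at most $\eta$ in $L_1$. Hence $|\langle g,T[K]f\rangle|\le\delta\Lambda^2+3C\eta$, which gives \eqref{ui}.

Choose positive integers $L_n$ so that, with $C_0=1$ and $C_n=2^{L_1+\dots+L_n}$, we have $2^{L_n}\ge nC_{n-1}$. Integers $k_n$ will be chosen inductively. Let $\xi_{n,l}$, $n\in\N$, $1\le l\le L_n$, be independent random vectors on $\Omega$, with $\xi_{n,l}$ uniformly distributed on $\{0,1\}^{k_n}$. Set
\[
h_{n,l}(s,t)=(-1)^{\xi_{n,l}(s)\cdot\xi_{n,l}(t)},\qquad
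R_n=\prod_{l=1}^{L_n}(1+h_{n,l}).
\]
Then $R_n$ is symmetric and equals $2^{L_n}1_{D_n}$. Here $D_n$ is a union of at most $N_n:=4^{k_nL_n}$ rectangles $a\times b$, where $a$ and $b$ are atoms of the algebra generated by $\xi_{n,1},\dots,\xi_{n,L_n}$.

A product of distinct kernels $h_{m,l}$ has the form $(-1)^{\zeta(s)\cdot\zeta(t)}$ with $\zeta$ uniform on some $\{0,1\}^k$. By orthogonality of the Walsh functions, it has norm $2^{-k/2}$ as an operator on $L_2$. Its integral is $2^{-k}>0$.

For $M\subset\N$ let $K_{M,n}=\prod_{m\in M,\,m\le n}R_m$, so that $0\le K_{M,n}\le C_n$. The difference $K_{M,n}-K_{M,n-1}$ is a sum of at most $C_n$ such products, each containing a factor $h_{n,l}$. Its norm on $L_2$ is therefore at most $C_n2^{-k_n/2}$. By \eqref{ui} we can choose $k_n$ so large that, for every $M$,
\begin{equation}\label{step}
\|T[K_{M,n}]-T[K_{M,n-1}]\|\le \frac{2^{-n}}{\max(1,N_1,\dots,N_{n-1})}.
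\end{equation}
Thus $T[K_{M,n}]$ converges in operator norm to a positive compact operator $T_M$. Taking $M=\{n\}$ in \eqref{step} also shows that $\|T[R_n]\|\le3$.

Define
\[
\phi_n(S)=\sum_{a\times b\subset D_n}\langle 1_a,S1_b\rangle .
\]
This functional is positive, $|\phi_n(S)|\le\langle1,|S|1\rangle\le2\|S\|_r$, and $|\phi_n(S)|\le2N_n\|S\|$. If $n\in M$ and $m\ge n$, then $K_{M,m}$ is supported in $D_n$. Hence $\phi_n(T[K_{M,m}])=\iint K_{M,m}\ge1$, and so $\phi_n(T_M)\ge1$.

Now let $n\notin M$ and $A,B\ge0$. Since $K_{M,n}=K_{M,n-1}$, \eqref{step} gives $\|T_M-T[K_{M,n-1}]\|\le2^{-n}/N_n$. Moreover,
\[
A\,T[K_{M,n-1}]\,B\le C_{n-1}\,f\otimes g,\qquad\text{where } f=A1,\quad g=B^*1,
\]
and
\[
\phi_n(f\otimes g)=2^{-L_n}\iint R_n(s,t)f(s)g(t)=2^{-L_n}\langle g,T[R_n]f\rangle\le6\cdot2^{-L_n}\|A\|\|B\|.
\]
Therefore $\phi_n(AT_MB)\le(6/n+2^{1-n})\|A\|\|B\|$, and Lemma \ref{count} applies.
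\end{proof}

In particular, $L^r(L_p)$ has exactly $2^{\cc}$ closed solid ideals for $1<p<\infty$, including $p=2$.

\section{Ideals on Superreflexive Lattices}\label{atomic}

\begin{theorem}\label{super}
If $X$ is an infinite dimensional superreflexive Banach lattice, then $L^r(X)$ has at least $2^{\cc}$ closed ideals.
\end{theorem}

By Theorem \ref{diffuse} we may assume that $X$ has infinitely many atoms. Passing to a band, we may assume that its order is given by a normalized $1$-unconditional basis $(e_i)$. By the Brunel--Sucheston theorem \cite{bs} we may pass to a subsequence and assume the following. There is a normalized $1$-unconditional sequence $(z_i)$, isometrically equivalent to all its subsequences, such that
\begin{equation}\label{spread}
(e_{i_1},\dots,e_{i_k})\text{ is $2$-equivalent to }(z_1,\dots,z_k)\quad\text{whenever }k\le i_1<\dots<i_k.
\end{equation}
Here $c$-equivalent means that the ratios of the corresponding norms lie in $[1/c,c]$.

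Both $X$ and $X^*$ satisfy a lower $s$-estimate for some $s<\infty$, with some constant $\Gamma$ \cite[Section 1.f]{lt}. We use this in the following form:
\begin{equation}\label{pieces}
\begin{gathered}
\text{a vector of norm at most $\Lambda$ in $X$ or $X^*$ has}\\
\text{at most $(\Gamma\Lambda/\varepsilon)^s$ disjoint components of norm at least $\varepsilon$.}
\end{gathered}
\end{equation}

A \emph{diffuse pair} consists of bounded sequences of positive vectors $u_n\in X$ and $u_n^*\in X^*$, both supported on successive finite sets $F_n$, with three properties:
\begin{itemize}
\item $\inf_n\langle u_n^*,u_n\rangle>0$;
\item the largest coordinates of $u_n$ and $u_n^*$ tend to $0$;
\item $\sum u_n\otimes u_n^*$ defines a bounded operator.
\end{itemize}
Theorem \ref{super} follows from the next two propositions.

\begin{proposition}\label{yes}
If there is a diffuse pair, then $L^r(X)$ contains an independent family.
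\end{proposition}

\begin{proof}
We may assume that $\|u_n\|,\|u_n^*\|\le1$. Given $m$, take $n$ so large that all coordinates of $u=u_n$ and $u^*=u_n^*$ are at most $1/(2m)$. Collect coordinates greedily to split $u$ into components of norm at most $1/m$, all but one of norm at least $1/(2m)$. Do the same for $u^*$, and take the common refinement of the two partitions of $F_n$. By \eqref{pieces} we obtain
\[
u=\sum_{i=1}^k v_i,\qquad u^*=\sum_{i=1}^k v_i^*,\qquad\|v_i\|,\|v_i^*\|\le1/m,\qquad k\le((2\Gamma m)^s+1)^2,
\]
where $v_i$ and $v_i^*$ are supported on the $i$th cell. Allowing empty cells, we assume that $k\ge m$.

Let $Q=\{\alpha\in\mathbb R^k:\|\alpha\|_1\le1,\ \|\alpha\|_\infty\le1/m\}$ and $t=(6\log(2k)/m)^{1/2}$. There are signs $\varepsilon_{ij}$ with
\begin{equation}\label{signs}
\Big|\sum_{i,j}\varepsilon_{ij}\alpha_i\beta_j\Big|\le t\qquad(\alpha,\beta\in Q).
\end{equation}
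Indeed, $Q$ is symmetric and has at most $(2k)^m$ extreme points, each with $m$ nonzero entries $\pm1/m$. For a fixed pair of them and random signs, Hoeffding's inequality shows that the sum exceeds $t$ with probability at most $e^{-t^2m^2/2}=(2k)^{-3m}$. A union bound gives \eqref{signs}. Note that $t\to0$ as $m\to\infty$.

Put
\[
S_n=\sum_{i,j}\varepsilon_{ij}\,v_i\otimes v_j^*,\qquad
\phi_n(S)=\sum_{i,j}\varepsilon_{ij}\langle v_i^*,Sv_j\rangle .
\]
For $f\in B_X$ and $g\in B_{X^*}$, the vectors $(\langle g,v_i\rangle)_i$ and $(\langle v_i^*,f\rangle)_i$ belong to $Q$. So \eqref{signs} gives both $\|S_n\|\le t$ and $|\phi_n(f\otimes g)|\le t$. Also
\[
|\phi_n(S)|\le\langle u^*,|S|u\rangle\le\|S\|_r,\qquad|\phi_n(S)|\le k^2\|S\|,\qquad\phi_n(S_n)=\langle u^*,u\rangle^2 .
\]

Pass to a subsequence of the pair and relabel, so that the corresponding parameters satisfy $t_n\le2^{-n}/(1+\sum_{l<n}k_l^2)$. The series $T_M=\sum_{n\in M}S_n$ converges in operator norm. Its sum is regular because $\pm T_M\le\sum u_n\otimes u_n^*$. For $n\in M$ we have $\phi_n(T_M)=\langle u_n^*,u_n\rangle^2$. For $n\notin M$, use that $S_l$ is a sum of $k_l^2$ contractions of rank at most one to get
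\[
|\phi_n(AT_MB)|\le\|A\|\|B\|\Big(t_n\sum_{l<n}k_l^2+k_n^2\sum_{l>n}t_l\Big)\le2^{1-n}\|A\|\|B\|.
\]
Now apply Lemma \ref{count}.
\end{proof}

\begin{proposition}\label{no}
If there is no diffuse pair, then $L^r(X)$ contains a solidly independent family of band projections.
\end{proposition}

\begin{proof}
For a finite set $I\subset\N$, let $\chi(I)$ be the least integer $c$ with the following property: $I$ can be partitioned into at most $c$ sets, each of which has an ordering $i_1,\dots,i_k$ that makes $(e_{i_1},\dots,e_{i_k})$ $c$-equivalent to $(z_1,\dots,z_k)$. Adding a point to $I$ increases $\chi(I)$ by at most one.

We first show that $\chi$ is unbounded. Suppose that $\chi\le c$. Apply this to $\{1,\dots,N\}$, let $N\to\infty$, and diagonalize. We get an infinite set $L$ with a linear order such that every finite subset of $L$, taken in this order, is $c$-equivalent to an initial segment of $(z_i)$. By Ramsey's theorem we may assume that the order is the usual one or its reverse. Take successive sets $F_n\subset L$ with $|F_n|\to\infty$, and put
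\[
\lambda_n=\Big\|\sum_{i\in F_n}e_i\Big\|,\qquad u_n=\frac1{\lambda_n}\sum_{i\in F_n}e_i,\qquad u_n^*=\frac{\lambda_n}{|F_n|}\sum_{i\in F_n}e_i^* .
\]
Averaging over finitely many disjoint intervals has norm at most $2$ on the span of $(z_i)$. Indeed, it is an average of simultaneous cyclic shifts of the intervals, and each such shift is the sum of two order preserving maps. Hence the partial sums of $\sum u_n\otimes u_n^*$ have norm at most $2c^2$. In particular $(u_n^*)$ is bounded, and \eqref{pieces} shows that the coordinates of $u_n$ and $u_n^*$ tend uniformly to $0$. This is a diffuse pair, contrary to the hypothesis.

So $\chi$ is unbounded on every tail of $\N$. Choose successive finite sets $I_n$ with
\begin{equation}\label{blocks}
\chi(I_n)\ge n(1+\max I_{n-1}),\qquad\min I_{n+1}\ge|I_n|.
\end{equation}
For $M\subset\N$ let $T_M$ be the band projection onto the coordinates in $I_M:=\bigcup_{n\in M}I_n$.

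Suppose that $T_N$, for some $N\in\C$, lies in the closed solid ideal generated by the other $T_M$, $M\in\C$. By \eqref{dom} there are positive $A,B$ and a set $M$, a finite union of members of $\C\setminus\{N\}$, such that
\[
\sum_{l\in I_M}a_{il}b_{li}=\langle e_i^*,AT_MBe_i\rangle\ge\tfrac12\qquad(i\in I_N).
\]
Here $(a_{il})$ and $(b_{li})$ are the matrices of $A$ and $B$. Let $\Lambda=\max(\|A\|,\|B\|)$ and $\delta_i=\max_{l\in I_M}a_{il}b_{li}>0$.

We claim that $\delta:=\inf_{i\in I_N}\delta_i>0$. If not, we construct a diffuse pair inductively. At step $n$, discard the indices $l\le\max F_{n-1}$ and those for which $a_{il}$ or $b_{li}$ exceeds $1/n$. By \eqref{pieces}, their number is bounded independently of $i$. So if $i=i_n$ is a new index with $\delta_i$ small enough, there is a finite set $F_n$ of remaining indices with $\sum_{l\in F_n}a_{il}b_{li}\ge\frac14$. Let $u_n$ and $u_n^*$ be the restrictions to $F_n$ of $Be_{i_n}$ and $A^*e_{i_n}^*$. Then $0\le\sum u_n\otimes u_n^*\le BA$, so this is a diffuse pair. The claim follows.

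Choose $\sigma:I_N\to I_M$ with $a_{i\sigma(i)}b_{\sigma(i)i}\ge\delta$. Both factors are at least $\delta/\Lambda$. By \eqref{pieces}, applied to the vectors $Ae_l$, the fibers of $\sigma$ have size at most some integer $c_1$. If $\sigma$ is injective on $J$ and $\alpha_i\ge0$, then
\[
B\sum_{i\in J}\alpha_ie_i\ge\frac\delta\Lambda\sum_{i\in J}\alpha_ie_{\sigma(i)},\qquad
A\sum_{i\in J}\alpha_ie_{\sigma(i)}\ge\frac\delta\Lambda\sum_{i\in J}\alpha_ie_i .
\]
Hence $(e_i)_{i\in J}$ and $(e_{\sigma(i)})_{i\in J}$ are $\Lambda^2/\delta$-equivalent.

Let $n\in N\setminus M$. At most $c_1\max I_{n-1}$ points of $I_n$ are mapped by $\sigma$ into earlier blocks. The others are mapped to indices at least $\min I_{n+1}\ge|I_n|$, and they can be split into $c_1$ sets on which $\sigma$ is injective. By \eqref{spread},
\[
\chi(I_n)\le c_1\max I_{n-1}+c_1+2\Lambda^2/\delta+1 .
\]
Since $N\setminus M$ is infinite, this contradicts \eqref{blocks}.
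\end{proof}

\section{Solid Ideals on $\ell_q(E)$}

In this section $1\le q\le\infty$. When $q=\infty$, the symbols $\ell_q$ and $\ell_q(E)$ stand for $c_0$ and $c_0(E)$. We write $L_p^m$ for $L_p$ of the uniform probability on $m$ points.

We use Krivine's theorem in the following form \cite{krivine,schep}. Let $F$ be a Banach lattice for which $p:=\sup\{r:F\text{ is $r$-convex}\}$ is finite. Then for each $m$ there are disjoint positive $x_1,\dots,x_m\in F$ with
\begin{equation}\label{kriv}
\tfrac12\|a\|_{L_p^m}\le\Big\|\sum_j a_jx_j\Big\|\le\|a\|_{L_p^m}\qquad(a\in\mathbb R^m).
\end{equation}

\begin{theorem}\label{sums}
Suppose that the Banach lattice $E$ fails to be $r$-convex for some $r<q$, or fails to be $s$-concave for some $s>q$. Then $L^r(\ell_q(E))$ has at least $2^{\cc}$ closed solid ideals.
\end{theorem}

The building blocks are positive operators that are nearly of rank one in operator norm, but are far in the regular norm from those that factor through $\ell_q$.

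\begin{lemma}\label{block}
Let $E$ and $q$ be as in Theorem \ref{sums}, and let $\varepsilon>0$. There are finite $\ell_q$-sums $U,V$ of copies of $E$, positive operators $T,R:U\to V$, an integer $K$, and a positive functional $\phi$ on $L^r(U,V)$ such that
\begin{enumerate}
\item $T$ is a sum of $K$ positive rank one operators, $R$ is a contraction of rank one, and $\|T-R\|\le\varepsilon$;
\item $\phi(T)\ge1/16$, $|\phi(S)|\le\|S\|_r$ and $|\phi(S)|\le K\|S\|$;
\item $\phi(AB)\le\varepsilon\|A\|\|B\|$ for all positive $B:U\to\ell_q$ and $A:\ell_q\to V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If convexity fails, let $(F,G,\rho)=(E,E^*,q)$. Otherwise let $(F,G,\rho)=(E^*,E,q')$. By the duality between convexity and concavity \cite[Proposition 1.d.4]{lt}, in both cases
\[
p:=\sup\{r:F\text{ is $r$-convex}\}<\rho ,
\]
and $G$ is $r'$-concave for $1<r<p$.

If $p>1$, fix $r$ with $\max(1,p^2/\rho)<r<p$, and with $r>2$ in case $p>2$. If $p=1$, let $r=1$. Fix $\beta$ with $p/r<\beta<\rho/p$. Let $m$ be large and $K=\lceil m^\beta\rceil$.

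Take $x_1,\dots,x_m\in F$ as in \eqref{kriv}, and let $x=\sum x_j$. There is a positive $g\in B_G$ with $\langle g,x\rangle>1/3$. Since $x=\bigvee x_j$, the Riesz--Kantorovich formula gives a decomposition $g=\sum g_j$ into positive elements of $G$ with $\sum\langle g_j,x_j\rangle\ge1/4$. Repeat this with $K$ in place of $m$. We get $u_1,\dots,u_K\in F$ and $h_1,\dots,h_K\in G$, with sums $u\in B_F$ and $h\in B_G$, such that $\sum\langle h_\omega,u_\omega\rangle\ge1/4$.

Let $\Sigma$ be the set of all maps $\sigma:\{1,\dots,K\}\to\{1,\dots,m\}$, with the uniform probability. Define $x^\omega\in L_\rho(\Sigma;F)$ and $\gamma_\omega\in L_{\rho'}(\Sigma;G)$ by
\[
x^\omega(\sigma)=x_{\sigma(\omega)},\qquad\gamma_\omega(\sigma)=m\,g_{\sigma(\omega)} .
\]
We regard $x$ and $g$ as constant functions on $\Sigma$. Then
\begin{equation}\label{xo}
0\le x^\omega\le x,\qquad\|x^\omega\|\le m^{-1/p},\qquad\langle\gamma_\omega,x^\omega\rangle=\sum_j\langle g_j,x_j\rangle\ge\tfrac14 .
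\end{equation}
When $F=E$, put $U=L_q(\Sigma;E)$, $V=E$, and
\[
T=\sum_\omega u_\omega\otimes\gamma_\omega,\qquad R=u\otimes g,\qquad\phi(S)=\sum_\omega\langle h_\omega,Sx^\omega\rangle .
\]
When $F=E^*$, transpose everything: put $U=E$, $V=L_q(\Sigma;E)$, and
\[
T=\sum_\omega\gamma_\omega\otimes u_\omega,\qquad R=g\otimes u,\qquad\phi(S)=\sum_\omega\langle x^\omega,Sh_\omega\rangle .
\]

Condition 2 follows from \eqref{xo}. For the lower bound, keep only the diagonal terms to get $\phi(T)\ge\sum\langle h_\omega,u_\omega\rangle\langle\gamma_\omega,x^\omega\rangle\ge1/16$. For the bound by $\|S\|_r$, use $x^\omega\le x$ and $\sum h_\omega=h$.

For condition 3, let $w_\omega=A^*h_\omega$ in the first case and $w_\omega=Bh_\omega$ in the second. These are positive vectors in $\ell_{\rho'}$, so $\sum\|w_\omega\|^{\rho'}\le\|\sum w_\omega\|^{\rho'}$. By H\"older's inequality and \eqref{xo},
\[
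\phi(AB)\le K^{1/\rho}m^{-1/p}\|A\|\|B\| .
\]
The coefficient tends to $0$ as $m\to\infty$, because $\beta<\rho/p$.

It remains to estimate $\|T-R\|$. By the upper estimate in \eqref{kriv} for $(u_\omega)$ and duality, in both cases $\|T-R\|$ is at most the supremum, over $\|b\|_{L_{p'}^K}\le1$, of the norm in $L_{\rho'}(\Sigma;G)$ of
\[
\frac1K\sum_\omega b_\omega(\gamma_\omega-g)=\sum_{j=1}^mY_jg_j,\qquad
Y_j(\sigma)=\frac1K\sum_\omega b_\omega\big(m1_{\{\sigma(\omega)=j\}}-1\big).
\]
The $Y_j$ are identically distributed, and each is a sum of independent mean zero variables. The variable $m1_{\{\sigma(\omega)=j\}}-1$ has variance at most $m$ and $L_s$ norm at most $2m^{1/s'}$. The inequalities of von Bahr--Esseen \cite{vbe} and Rosenthal \cite{ros} therefore give
\begin{equation}\label{moment}
\|Y_1\|_s\le C_s\Big(m^{1/s'}K^{-1}\|b\|_{\ell_s}+1_{\{s>2\}}(m/K)^{1/2}\|b\|_{L_2^K}\Big)\qquad(1<s<\infty).
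\end{equation}
Below, $C$ denotes constants independent of $m$ and $b$.

Suppose that $p>1$, and take $s=r'$, so that $s>p'>\rho'$. By the $s$-concavity of $G$ and Minkowski's inequality,
\[
\Big\|\sum Y_jg_j\Big\|_{L_{\rho'}(\Sigma;G)}\le C\Big\|\Big(\mathbb E\Big|\sum Y_jg_j\Big|^s\Big)^{1/s}\Big\|\le C\|Y_1\|_s\|g\| .
\]
We have $\|b\|_{\ell_s}\le K^{1/p'}$. If $s>2$, then $p\le2$ by the choice of $r$, and so $\|b\|_{L_2^K}\le1$. Thus \eqref{moment} gives
\[
\|T-R\|\le C\big(m^{1/r}K^{-1/p}+(m/K)^{1/2}\big),
\]
which tends to $0$ because $\beta>p/r>1$.

Suppose that $p=1$, so that $|b_\omega|\le1$. Take $s>\max(2,\rho',2/(\beta-1))$. Since $\|\sum Y_jg_j\|\le\max_j|Y_j|$, \eqref{moment} gives
\[
\|T-R\|\le m^{1/s}\sup_b\|Y_1\|_s\le Cm^{1/s}(m/K)^{1/2},
\]
which again tends to $0$. So all the conditions hold when $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Apply Lemma \ref{block} successively with
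\[
\varepsilon_n=2^{-n}\Big/\Big(1+\sum_{l<n}K_l\Big)
\]
to get $U_n,V_n,T_n,R_n,K_n,\phi_n$. Place the spaces $U_n$ and $V_n$ on pairwise disjoint finite sets of coordinates of $X=\ell_q(E)$. Extend $\phi_n$ to $L^r(X)$ by restricting to $U_n$ and projecting onto $V_n$. Since $\|T_n\|\le2$, the operator $T_M=\sum_{n\in M}T_n$ is bounded and positive, and $\phi_n(T_M)\ge1/16$ for $n\in M$.

Let $n\notin M$ and $A,B\ge0$. With all indices running over $M$, write
\[
T_M=\sum_{l<n}T_l+\sum_{l>n}R_l+\sum_{l>n}(T_l-R_l).
\]
The first term is a sum of at most $\sum_{l<n}K_l$ positive rank one operators of norm at most $2$, and each of these factors positively through $\ell_q$. The second term factors through $\ell_q$ by positive contractions. The third has operator norm at most $\sum_{l>n}\varepsilon_l$. Conditions 2 and 3 of Lemma \ref{block} give
\[
\phi_n(AT_MB)\le\|A\|\|B\|\Big(2\varepsilon_n\sum_{l<n}K_l+\varepsilon_n+K_n\sum_{l>n}\varepsilon_l\Big)\le2^{2-n}\|A\|\|B\|.
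\]
By Lemma \ref{count}, the family $(T_M)_{M\in\C}$ is solidly independent.
\end{proof}

\begin{corollary}\label{blanco}
Let $1\le p,q\le\infty$ with $p\ne q$, and let $X=(\sum_n\ell_p^n)_q$, the sum being a $c_0$-sum when $q=\infty$. Then $L^r(X)$ has exactly $2^{\cc}$ closed solid ideals.
\end{corollary}

\begin{proof}
If $p<q$, then $X$ is not $r$-convex for $p<r<q$. If $p>q$, then $X$ is not $s$-concave for $q<s<p$. So the proof of Theorem \ref{sums} gives a solidly independent family on $\ell_q(X)$. This lattice is isometric, as a lattice, to a band in $X$, so the family passes to $X$. The upper bound holds because $X$ is separable.
\end{proof}

\end{document}
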